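\documentclass[10pt, oneside]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage[textwidth=14.5cm, textheight=22cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
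\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Comm}{\mathsf{Comm}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator*{\colim}{colim}

\title[Models for commutative equivariant ring spectra]{Integral and rational models for commutative equivariant ring spectra over compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compact Lie group and let $\cO$ be an $N_\infty$--operad or the commutative operad. We describe $\cO$--algebras in $G$--spectra, with no primes inverted, in terms of their geometric fixed points. An algebra is built one conjugacy class $(H)$ at a time, and the datum at $H$ is a factorisation of a single map of non-equivariant $E_\infty$--rings with Weyl group action. Rationally, $\operatorname{rank}G$ gluing steps between diagram categories of commutative dgas suffice. For the circle group we obtain a fully algebraic model for every $\cO$, and we deduce that rational circle-equivariant elliptic cohomology is represented by a strictly commutative ring spectrum.
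\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group, and consider $G$--spectra indexed on a complete universe. Commutativity for a ring $G$--spectrum comes in several strengths, which Blumberg and Hill \cite{BH} organised by means of $N_\infty$--operads. The weakest operad $E_\infty^1$ provides no multiplicative norms, while a strictly commutative ring has norms along all inclusions of finite index.

For finite $G$, Barnes, Greenlees and K\k{e}dziorek \cite{BGK1} proved that a rational $E_\infty^1$--algebra amounts to one commutative dga with $W_GH$--action for each conjugacy class of subgroups $H$. Later work added the norms, which appear as maps between these dgas. These results rest on the splitting of rational $G$--spectra into one factor for each conjugacy class. That splitting fails integrally, and it fails rationally when $G$ has positive dimension. This leaves a question: in the absence of a splitting, which data on the geometric fixed points determine an algebra over an $N_\infty$--operad?

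\subsubsection*{Contribution of this paper}
We answer the question for every compact Lie group, for every $N_\infty$--operad as well as $\Comm$, and over the integers. This removes the three restrictions (finite, na\"ive, rational) from the main theorem of \cite{BGK1}. The general statement is Theorem \ref{thm:glue}. Its integral and rational forms are Theorems \ref{thm:integral} and \ref{thm:rational}.

For the circle group $\bT$ we turn the rational form into a purely algebraic model, Theorem \ref{thm:circle}. The case $\cO=\Comm$ was left open in \cite{BGK2}, together with the question whether the elliptic cohomology spectra of \cite{Gre05} can be made strictly commutative. Corollary \ref{cor:elliptic} and Example \ref{ex:elliptic} show that they can, for curves over a field of characteristic zero.

Our results are equivalences of $\infty$--categories, and we do not construct Quillen equivalences. For a general group the gluing functors are generalised Tate constructions. Among groups of positive dimension, we give an algebraic formula for them only for the circle.

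\subsubsection*{Relation to other work}
Wimmer \cite{Wim} showed that strictly commutative rings, completed at a family of finite subgroups whose orders are inverted, are diagrams of $E_\infty$--rings on the orbit category. Balderrama, Davies and Linskens \cite[Theorem 6.7]{BDL}, and independently Tigilauri \cite{Tig}, proved the corresponding rational theorem for normed algebras over any indexing system of a finite group. In \cite{BDL} it is enough to invert the group order. No gluing occurs in these cases.

Two cases with gluing were known. Yang \cite{Yang} described normed $C_p$--rings integrally and anticipated an extension to other groups, and \cite{BGK2} treats rational $E^1_\infty$--algebras for the circle. An obstruction theory for passing from commutative to normed algebras, by Li and Pan, is announced in \cite{Pan}. We have not seen it, and it may overlap with Corollary \ref{cor:obstruction}.

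The reconstruction of $G$--spectra from their geometric fixed points, without norms, is developed by Glasman \cite{Gla} and by Ayala, Mazel-Gee and Rozenblyum \cite{AMR}. We take from Wimmer the idea of testing a comparison functor on free algebras, and our point-set model for geometric fixed points is a variant of his. As in \cite{BDL}, we use cocartesian operads to assemble norms. Geometric fixed points of symmetric powers and free rings are computed in \cite{Wim} and by Blumberg and Mandell \cite{BM1,BM2}. Proposition \ref{prop:free} is a version of those formulas for our comparison map. The new ingredients are coherent norms on geometric fixed points for all $G$ and $\cO$, and their use in lifting isotropy separation to $\cO$--algebras.

\subsubsection*{The models}
Let $\Orb_\cO$ be the subcategory of the orbit category consisting of the maps along which $\cO$ has norms. The geometric fixed points of an $\cO$--algebra $R$ form a functor $G/H\mapsto \Phi^HR$ from $\Orb_\cO$ to $E_\infty$--rings. Suppose that $R$ has been built on a family $\cF$ which contains the proper subgroups of $H$ but not $H$. This determines a map of $E_\infty$--rings with $W_GH$--action
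\[
L_HR=\colim_{H/K \text{ admissible},\ K\neq H}\Phi^KR\ \lra\ \Phi^HF(E\cF_+,R)=M_HR .
\]
Theorem \ref{thm:integral} says that extending $R$ over the conjugacy class of $H$ is the same as choosing a factorisation
\[
L_HR\lra \Phi^HR\lra M_HR
\]
in $E_\infty$--rings with $W_GH$--action. The first map records the norms and the second the gluing. Thus $\cO$--algebras behave like Reedy diagrams, with latching objects $L_H$ and matching objects $M_H$.

Rationally, all subgroups of a given rank can be attached at once. For the circle, a rational strictly commutative ring spectrum amounts to the following data:
\begin{itemize}
\item derived complete commutative dgas $A_n$ over $\bQ[c]$ for $n\geq 1$, forming a diagram on the divisibility poset;
\item a commutative dga $B$ over $\bQ$ with a map
$B\to \colim_N\big(\prod_{n\leq N}A_n[c^{-1}]\times\prod_{n>N}A_n\big)$.
\end{itemize}
For other operads one only changes the poset.

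\subsubsection*{Outline of the paper}
Section \ref{sec:recall} collects what we need about operads and fixed points, and Section \ref{sec:strategy} contains the formal part of the argument. In Section \ref{sec:lift} we construct geometric fixed points of $\cO$--algebras and show that their right adjoint is computed on underlying spectra. This depends on a calculation with free algebras, which occupies Section \ref{sec:isotropy}. The main theorems are proved in Section \ref{sec:glue} and specialised to the circle in Section \ref{sec:circle}. Section \ref{sec:obstructions} applies them to the problem of adding norms to a given ring. The appendix supplies the homotopical foundations for operad algebras over a compact Lie group.

\subsubsection*{Notation}
Subgroups are closed, $W_GH=N_GH/H$, and spaces are compactly generated weak Hausdorff. We write $\Sp$, $\Sp_G$ and $\CAlg$ for the $\infty$--categories of spectra, $G$--spectra and $E_\infty$--rings. Topological categories are regarded as $\infty$--categories through the coherent nerve. For a subring $\Lambda\subseteq\bQ$, a subscript $\Lambda$ denotes the full subcategory of $\Lambda$--local objects, meaning those whose homotopy groups are $\Lambda$--modules. We identify $\CAlg_\bQ$ with the $\infty$--category of rational commutative dgas \cite[Corollary 8.4]{RS}.

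\section{Recollections on \texorpdfstring{$N_\infty$}{N-infinity}--operads and fixed points}\label{sec:recall}

\begin{definition}[\cite{BH}]
An operad $\cO$ in $G$--spaces is an \textbf{$N_\infty$--operad} if, for each $n\geq0$, the space $\cO(n)$ is $\Sigma_n$--free, has the homotopy type of a $G\times\Sigma_n$--CW complex, and is universal for a family of subgroups containing $G\times\{1\}$.
\end{definition}

From now on $\cO$ is an $N_\infty$--operad or the operad $\Comm$ with $\Comm(n)=*$. For a set $T$ with $n$ elements put $\cO(T)=\mathrm{Bij}(\{1,\dots,n\},T)\times_{\Sigma_n}\cO(n)$. If $H\leqslant G$ acts continuously on $T$, then $\cO(T)^H$ is empty or contractible. In the second case $T$ is called \textbf{admissible}.

Trivial $H$--sets are admissible, and admissibility is preserved by restriction and conjugation. An $H$--map $f\colon T'\to T$ gives an equivariant composition map $\cO(T)\times\prod_{t}\cO(f^{-1}t)\to\cO(T')$. Hence $T'$ is admissible whenever $T$ is admissible and each $f^{-1}t$ is an admissible $H_t$--set. In particular, a finite $H$--set is admissible exactly when its orbits are.

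\begin{definition}
A map $p\colon S'\to S$ of $G$--orbits is \textbf{admissible} if each fibre $p^{-1}s$ is a finite admissible $G_s$--set. The orbits $G/H$ and the admissible maps form a topological category $\Orb_\cO$. Its subcategory of isomorphisms is $\Orb^\times\simeq\coprod_{(H)}BW_GH$. A superscript $\cF$ denotes the full subcategory of orbits with isotropy in a family $\cF$. Families may be empty.
\end{definition}

The space $\Map_G(S',S)$ is a finite disjoint union of open $\Aut(S')$--orbits \cite[II.5.7]{Bre}, and $\Orb_\cO(S',S)$ is a union of some of them. An equivariant map to an orbit of a compact Lie group is a fibre bundle. Thus composition with an admissible map $S''\to S$ is a finite covering $\Orb_\cO(S',S'')\to\Orb_\cO(S',S)$. It follows that taking fibres over $eH$ identifies the slice of $\Orb_\cO$ over $G/H$ with the ordinary category of admissible $H$--orbits. (Any map between admissible $H$--orbits is admissible, since its fibres are subsets of restrictions of the source.)

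Let $\cJ(V,W)$ be the Thom space of pairs $(\psi,w)$, where $\psi\colon V\to W$ is a linear isometric embedding and $w\perp\psi(V)$. An orthogonal $G$--spectrum is a continuous based functor $X$ from $\cJ$ to based $G$--spaces. If a subgroup acts on $V$, it acts diagonally on $X(V)$. The free spectrum on a based $G$--space $A$ is $F_VA=\cJ(V,-)\sm A$. The geometric fixed point homotopy groups are
\[
\Phi^H_kX=\colim_V\,[S^{k+V^H},X(V)^H],
\]
where $V$ runs through a complete $H$--universe. We use the following standard properties; see \cite[Section 3.3]{Sch} and \cite[Section V.4]{MM}.
\begin{enumerate}
\item[(G1)] $\Phi^H_*$ is a homology theory on $H$--spectra. For a based $H$--CW complex $A$ we have $\Phi^H_*(A\sm X)\cong\Phi^H_*(A^H\sm X)$.
\item[(G2)] A map induces isomorphisms on $\pi^H_*$ for all $H\in\cF$ if and only if it induces isomorphisms on $\Phi^H_*$ for all $H\in\cF$. Such a map is an \textbf{$\cF$--equivalence}.
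\item[(G3)] If $\pi^K_*X=0$ for all proper subgroups $K$ of $H$, then the natural map $\pi^H_*X\to\Phi^H_*X$ is an isomorphism.
\item[(G4)] For $K\leqslant H$, an element $a\in\pi_0^H\bS$ acts on $\Phi^K_*X$ as multiplication by the degree $d_K(a)$ of its $K$--fixed points.
\end{enumerate}

Let $\Alg_\cO$ be the $\infty$--category obtained from $\cO$--algebras in orthogonal $G$--spectra by inverting the stable equivalences. By Theorem \ref{thm:foundations} it is presentable, and the forgetful functor $U\colon\Alg_\cO\to\Sp_G$ is conservative, preserves sifted colimits and has a left adjoint $P$.

A $G$--spectrum $X$ is \textbf{$\cF$--complete} if $X\to F(E\cF_+,X)$ is an equivalence, or equivalently if $X$ is local with respect to the $\cF$--equivalences. Let $\Alg_\cO^\cF\subseteq\Alg_\cO$ be the full subcategory of $\cF$--complete algebras. For a fibrant algebra $R$, the cotensor $c_\cF R=F(E\cF_+,R)$ is again an algebra. The two natural maps $c_\cF\to c_\cF c_\cF$ are equivalences, since they are so on underlying spectra. By \cite[5.2.7.4]{HTT}, $c_\cF$ is left adjoint to the inclusion of $\Alg_\cO^\cF$. For the empty family $\Alg_\cO^\cF$ is a point, and for the family of all subgroups it is $\Alg_\cO$.

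\section{Strategy for lifting adjunctions}\label{sec:strategy}

This section reduces gluing statements about algebras to statements about spectra. Consider a commutative square of presentable $\infty$--categories
\[
\xymatrix{
\cA\ar[r]^{\Phi}\ar[d]_U&\cA'\ar[d]^{U'}\\
\cC\ar[r]^{\varphi}&\cC'.
}
\]
Assume that $\cC$ and $\cC'$ are stable and that $\varphi$ has a right adjoint $\xi$. Assume also that $U$ and $U'$ are conservative, preserve sifted colimits, and have left adjoints $P$ and $P'$. The map $\varphi\to\varphi UP\simeq U'\Phi P$ has an adjoint $\kappa\colon P'\varphi\to\Phi P$.

\begin{lemma}\label{lem:adjoint}
If $\kappa$ is an equivalence, then $\Phi$ has a right adjoint $\Xi$. Moreover there is an equivalence $U\Xi\simeq\xi U'$ under which $U'$ carries the counit of $(\Phi,\Xi)$ to the counit of $(\varphi,\xi)$.
\end{lemma}
\begin{proof}
The functor $\Phi$ preserves sifted colimits, because $U'\Phi\simeq\varphi U$ does. It preserves finite coproducts of free objects, because $\Phi P\simeq P'\varphi$ does. By the monadicity theorem \cite[Section 4.7.3]{HA}, every object of $\cA$ is the realisation of a simplicial object with free terms. As $\Delta^{\mathrm{op}}$ is sifted, $\Phi$ preserves all finite coproducts. So it preserves all colimits and has a right adjoint $\Xi$.

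The counit gives $\varphi U\Xi\simeq U'\Phi\Xi\to U'$, with adjoint $U\Xi\to\xi U'$. This is the map between the right adjoints of $\Phi P$ and $P'\varphi$ induced by $\kappa$, so it is an equivalence. It is compatible with the counits by construction.
\end{proof}

Keep the hypothesis of Lemma \ref{lem:adjoint}, and let $\cA_0\subseteq\cA$ be a reflective subcategory with reflection $c$. Let $\cG$ be the comma $\infty$--category of triples $(R,B,\beta)$ with $R\in\cA_0$, $B\in\cA'$ and $\beta\colon B\to\Phi R$. Define
\[
\Theta\colon\cA\lra\cG,\qquad \Theta(R')=(cR',\ \Phi R',\ \Phi R'\to\Phi cR').
\]

\begin{lemma}\label{lem:formalglue}
The functor $\Theta$ has a right adjoint, which sends $(R,B,\beta)$ to $\widetilde R=R\times_{\Xi\Phi R}\Xi B$. Let $k$ be the fibre of $U'\beta$. If the counit $\varphi\xi k\to k$ is an equivalence, then so is the component $\Phi\widetilde R\to B$ of the counit of $\Theta$.
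\end{lemma}
\begin{proof}
The first claim follows from the natural equivalences
\[
\Map_\cG(\Theta R',(R,B,\beta))\simeq\Map(R',R)\times_{\Map(\Phi R',\Phi R)}\Map(\Phi R',B)\simeq\Map(R',\widetilde R).
\]
For the second, consider the diagram
\[
\xymatrix@R=1.4pc{
\Phi\widetilde R\ar[r]\ar[d]&\Phi\Xi B\ar[r]\ar[d]&B\ar[d]^\beta\\
\Phi R\ar[r]&\Phi\Xi\Phi R\ar[r]&\Phi R
}
\]
whose lower composite is the identity. Apply $U'$. The left square becomes a pullback, because $U$ and $\varphi$ preserve pullbacks. By Lemma \ref{lem:adjoint}, the right square induces the counit $\varphi\xi k\to k$ on vertical fibres, so it also becomes a pullback. Hence the upper composite becomes an equivalence, and $U'$ is conservative.
\end{proof}

We also need the usual description of diagrams by latching maps.

\begin{lemma}\label{lem:latching}
Let $I$ be a small $\infty$--category with complementary full subcategories $i_0\colon I_0\to I$ and $i_1\colon I_1\to I$, and suppose there are no maps from objects of $I_1$ to objects of $I_0$. Put $L=i_1^*i_{0!}$, where $i_{0!}$ is left Kan extension. Then restriction identifies $\Fun(I,\CAlg)$ with the $\infty$--category of triples $(B_0,B_1,LB_0\to B_1)$, where $B_a\in\Fun(I_a,\CAlg)$.
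\end{lemma}
\begin{proof}
The restriction functor is conservative. Its left adjoint sends a triple to the pushout of $i_{0!}B_0\leftarrow i_{1!}LB_0\to i_{1!}B_1$. The unit is an equivalence, since $i_a^*i_{a!}$ is the identity and $i_0^*i_{1!}$ is constant at the initial object.
\end{proof}

\section{Lifting geometric fixed points to \texorpdfstring{$\cO$}{O}--algebras}\label{sec:lift}

We now construct the square to which Section \ref{sec:strategy} will be applied. Writing down a norm on geometric fixed points requires a point of the operad and a linear isometry. We record these choices in a coloured operad which acts strictly, and then remove them by a Kan extension.

Fix finite dimensional orthogonal $G$--representations $0=\cU_0\subseteq\cU_1\subseteq\cdots$ whose union $\cU$ is a complete universe. A \textbf{colour} is a pair $\gamma=(S,j)$ consisting of an orbit $S$ and an integer $j\geq0$. For $s\in S$ put
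\[
E_s=\bR\oplus(\cU_j^{G_s})^\perp\subseteq\bR\oplus\cU_j,\qquad e_s=\big(\sqrt{|\pi_0G_s|},\,0\big)\in E_s .
\]
Then $gE_s=E_{gs}$, and $e_s$ spans the $G_s$--fixed subspace of $E_s$.

\begin{definition}
The topological category $\cK$ has the colours as objects. A morphism $(S',j')\to(S,j)$ is an admissible map $p\colon S'\to S$ together with linear maps $\alpha_t\colon E'_t\to E_{p(t)}$ for $t\in S'$. We require that $\alpha_{gt}=g\alpha_tg^{-1}$, and that for each $s\in S$ the sum
\[
\alpha^s\colon\bigoplus_{t\in p^{-1}s}E'_t\lra E_s
\]
is an isometric embedding which sends $(e_t)_t$ to $e_s$. Morphisms are topologised as $G$--maps $S'\to S\times\mathrm{Hom}(\bR\oplus\cU_{j'},\bR\oplus\cU_j)$, extending $\alpha_t$ by zero. Let $q\colon\cK\to\Orb_\cO$ be the projection.
\end{definition}

The vectors $(e_t)_t$ and $e_s$ have the same length, since $|\pi_0H|=[H:K]\,|\pi_0K|$ for $K$ of finite index in $H$. On morphism spaces $q$ is $\Aut(S')$--equivariant, and hence a fibre bundle. Write $\cL_j(p)$ for its fibre over $p$, and put $H=G_s$. The vector $(e_t)_t$ spans the $H$--fixed subspace of $\bigoplus_t E'_t$, so $\cL_j(p)$ is the space of $H$--equivariant isometric embeddings of its orthogonal complement into $(\cU_j^H)^\perp$. Every non-trivial irreducible $H$--representation occurs infinitely often in $\cU$. Therefore
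\begin{equation}\label{eq:contractible}
\operatorname{hocolim}_j\cL_j(p)\simeq *.
\end{equation}

\begin{definition}
The coloured topological operad $\cP$ has the same colours. A point of $\cP(\gamma_1,\dots,\gamma_r;\gamma)$ consists of morphisms $(p_i,\alpha_i)\colon\gamma_i\to\gamma$ of $\cK$ and a $G$--equivariant family
\[
\omega_s\in\cO(T_s),\qquad T_s=\textstyle\coprod_ip_i^{-1}s,\qquad s\in S.
\]
The family is topologised as a $G$--map $S\to\cO(n)\times_{\Sigma_n}(\coprod_iS_i)^n$, where $n=|T_s|$. Composition is given by composition in $\cK$ and in $\cO$.
\end{definition}

Forgetting $\omega$ gives a map $\cP(\gamma_1,\dots,\gamma_r;\gamma)\to\prod_i\cK(\gamma_i,\gamma)$ of fibre bundles over $\prod_i\Orb_\cO(S_i,S)$. On fibres it projects away the contractible factor $\cO(T_s)^{G_s}$. So the operadic nerve of $\cP$ is equivalent to the cocartesian $\infty$--operad $\cK^\amalg$.

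For an orthogonal $G$--spectrum $X$ and a colour $\gamma=(S,j)$, define an orthogonal spectrum by
\[
\Psi^\gamma X(V)=\{(x_s)_{s\in S}\mid x_s\in X(V\otimes E_s),\ gx_s=x_{gs}\}\cong X(V\otimes E_s)^{G_s}.
\]
A morphism $(\psi,w)$ of $\cJ$ acts on $x_s$ as $(\psi\otimes E_s,\,w\otimes e_s)$.

\begin{lemma}\label{lem:action}
If $R$ is an $\cO$--algebra, then the spectra $\Psi^\gamma R$ form a $\cP$--algebra, naturally in $R$.
\end{lemma}
\begin{proof}
Take an operation $((p_i,\alpha_i)_i,\omega)$ and points $x_i\in\Psi^{\gamma_i}R(V_i)$. Multiplying the points $x_{i,t}$ for $t\in p_i^{-1}s$ by means of $\omega_s$ gives a point of $R(\bigoplus_i\bigoplus_tV_i\otimes E_{i,t})$. Let
\[
y_s\in R\big((V_1\oplus\dots\oplus V_r)\otimes E_s\big)
\]
be its image under $\bigoplus_iV_i\otimes\alpha_i^s$. The multiplication of $R$ is $G$--equivariant and natural for isometries and bijections of indexing sets, so $gy_s=y_{gs}$.

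For $(\psi,w)\in\cJ(V_i,V_i')$, the condition $\alpha_i^s((e_t)_t)=e_s$ gives the identity
\[
(V_i'\otimes\alpha_i^s,0)\circ\bigoplus_t(\psi\otimes E_{i,t},w\otimes e_t)=(\psi\otimes\alpha_i^s,w\otimes e_s)=(\psi\otimes E_s,w\otimes e_s)\circ(V_i\otimes\alpha_i^s,0)
\]
in $\cJ$. Hence the construction defines a map of spectra $\bigwedge_i\Psi^{\gamma_i}R\to\Psi^\gamma R$. For fixed $p_i$ it is continuous in the operation. Locally the $p_i$ vary through the continuous action of $\prod_i\Aut(S_i)$, so it is continuous in general. The unit, symmetry and associativity axioms follow from those of $R$ and from naturality for isometries.
\end{proof}

A $\cP$--algebra in orthogonal spectra determines, functorially, an algebra in $\Sp$ over the operadic nerve of $\cP$. Indeed, on coherent nerves, cofibrant replacement is right adjoint to the symmetric monoidal inclusion of the cofibrant orthogonal spectra, so it is lax symmetric monoidal. Next, $\cK^\amalg$--algebras in $\Sp$ are the same as functors $\cK\to\CAlg$, by \cite[2.4.3.18]{HA}. We therefore obtain $\Psi R\colon\cK\to\CAlg$, and we define
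\[
\Phi R=q_!\Psi R\colon\Orb_\cO\lra\CAlg
\]
by left Kan extension.

For any orthogonal $G$--spectrum $X$, the spectra $\Psi^{(S,j)}X$ form a continuous functor on $\Orb^\times\times\bN$. Let $\varphi X\colon\Orb^\times\to\Sp$ be its homotopy colimit over $j$. Let $U'\colon\Fun(\Orb_\cO,\CAlg)\to\Fun(\Orb^\times,\Sp)$ be the forgetful functor.

\begin{lemma}\label{lem:underlying}
There are natural identifications $U'\Phi R\simeq\varphi UR$ and $\pi_*(\varphi X(G/H))\cong\Phi^H_*X$.
\end{lemma}
\begin{proof}
The functor $\Orb^\times\times\bN\to\cK$, which takes the $\alpha_t$ to be inclusions, gives a natural map $\varphi UR\to U'\Phi R$. The value $\Phi R(S)$ is a colimit over the comma $\infty$--category of pairs $(\gamma',p\colon q\gamma'\to S)$. The space of maps from such a pair to $((S,j),\mathrm{id})$ is $\cL_j(p)$. By \eqref{eq:contractible} and \cite[4.1.3.1]{HTT}, the sequence of objects $((S,j),\mathrm{id})$ is cofinal. Sequential colimits in $\CAlg$ are formed in $\Sp$, which proves the first claim.

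For the second, take $s=eH$. Then $\pi_k(\varphi X(G/H))=\colim_{j,m}\pi_{k+m}X(\bR^m\otimes E_s)^H$, and the representations $\bR^m\otimes E_s$ exhaust a complete $H$--universe. The maps in the system differ from the usual ones by positive scalars in the suspension coordinates, which do not affect homotopy classes.
\end{proof}

Thus $\Phi$ and $\varphi$ descend to $\Alg_\cO$ and $\Sp_G$. We write $\Phi^H$ for the value of either one at $G/H$. The construction is natural for maps of operads, again by Lemma \ref{lem:underlying}. For a family $\cF$ we write $\Phi_\cF$ and $\varphi_\cF$ for the restrictions to orbits with isotropy in $\cF$. By (G1), $\varphi_\cF$ preserves colimits, so it has a right adjoint $\xi_\cF$.

\begin{theorem}\label{thm:lift}
For every family $\cF$, the square
\[
\xymatrix{
\Alg_\cO\ar[r]^-{\Phi_\cF}\ar[d]_U&\Fun(\Orb_\cO^\cF,\CAlg)\ar[d]^{U'}\\
\Sp_G\ar[r]^-{\varphi_\cF}&\Fun(\Orb^{\times,\cF},\Sp)
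}
\]
satisfies the hypotheses of Lemma \ref{lem:adjoint}. In particular $\Phi_\cF$ has a right adjoint which is given by $\xi_\cF$ on underlying spectra.
\end{theorem}
\begin{proof}
The conditions on $U$ hold by Theorem \ref{thm:foundations}, and those on $U'$ are standard. The map $\kappa$ is an equivalence by Proposition \ref{prop:free} below.
\end{proof}

The following comparison with categorical fixed points is needed only for the circle.

\begin{lemma}\label{lem:categorical}
For $R\in\Alg_\cO$ the spectrum $R^G$ is naturally an $E_\infty$--ring. There are natural maps of $E_\infty$--rings $R^G\to(\Phi^HR)^{hW_GH}$, which on homotopy groups apply $\Phi^H$ to maps $\Sigma^k\bS\to R$.
\end{lemma}
\begin{proof}
Replace $R$ functorially by a fibrant algebra. Its levelwise fixed points $R^G$ are an algebra over the operad $\cO^G$, whose spaces are contractible. The operations of $\cP$ in which $p_i$ and $\alpha_i$ are identities and $\omega$ is constant at a point of $\cO(r)^G$ make $\Psi^{(S,j)}R$ an $\cO^G$--algebra, naturally on $\Orb^\times\times\bN$. This represents the $E_\infty$--structure above.

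For $\lambda>0$, let $Y_\lambda$ denote the orthogonal spectrum $Y$ with $(\psi,w)$ acting as $(\psi,\lambda w)$. For $\lambda=|e_s|$, the inclusions $V\otimes\bR\subseteq V\otimes E_s$ give $\Aut(S)$--invariant maps of $\cO^G$--algebras $(R^G)_\lambda\to\Psi^{(S,j)}R$. To remove $\lambda$, consider the spectrum $V\mapsto\Map([1,\lambda],R^G(V))$, where $(\psi,w)$ acts at the parameter $\mu$ as $(\psi,\mu w)$. It is an $\cO^G$--algebra, and evaluation at the endpoints gives level equivalences to $R^G$ and $(R^G)_\lambda$. This constructs the maps.

The underlying maps of spectra are defined and natural for all $G$--spectra, and they preserve the unit of $\bS$. The description on homotopy groups follows from the Yoneda lemma.
\end{proof}

\section{Isotropy of free algebras}\label{sec:isotropy}

Here we supply the calculation that was postponed in the proof of Theorem \ref{thm:lift}.

\begin{proposition}\label{prop:free}
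For every family $\cF$ and every $G$--spectrum $X$, the map $\kappa\colon P'\varphi_\cF X\to\Phi_\cF PX$ is an equivalence.
\end{proposition}
\begin{proof}
Fix $H\in\cF$. The functor $P'$ is left Kan extension from $\Orb^{\times,\cF}$ followed by the free $E_\infty$--ring functor. Its value at $G/H$ is therefore a colimit over the groupoid of finite collections of admissible maps $S_i\to G/H$. By Section \ref{sec:recall} this is the groupoid of admissible finite $H$--sets $T$. Write $T_1,\dots,T_r$ for the orbits of $T$, and put $S_i=G\times_HT_i$ and $\Gamma=\Aut_H(T)$. Then $\kappa$ takes the form
\begin{equation}\label{eq:kappa}
\bigvee_{[T]\text{ admissible}}\Big(\bigwedge_{i=1}^r\varphi X(S_i)\Big)_{h\Gamma}\lra\Phi^HPX.
\end{equation}
On the summand for $T$ it is the inclusion of the generators, followed by the operation given by the projections $p_i\colon S_i\to G/H$.

\smallskip
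\textbf{Step 1: reduction to free spectra.}
Both sides of \eqref{eq:kappa} preserve sifted colimits in $X$. Consider the spectra $F_VA$, where $V\neq0$ has trivial action and $A$ is a finite based $G$--CW complex. Up to equivalence they are closed under finite wedges, and they include all desuspensions of orbits. Their closure under sifted colimits is thus closed under all colimits, and equals $\Sp_G$. So we may take $X=F_VA$. This is positive cofibrant, and
\[
PX(W)=\bigvee_{n\geq0}\big(\cO(n)_+\sm\cJ(V^n,W)\sm A^{\sm n}\big)/\Sigma_n .
\]

\smallskip
\textbf{Step 2: the source.}
As $V$ has trivial action, for every $j$ the evident map $F_V\Map_G(S_i,A)\to\Psi^{(S_i,j)}X$ is an isomorphism. Put $A_T=(A^{\sm T})^H$. The summand for $T$ in \eqref{eq:kappa} is then $(Y_T)_{h\Gamma}$, where
\[
Y_T=\bigwedge_{i}\Psi^{(S_i,0)}X\cong F_{V^r}A_T .
\]

\smallskip
\textbf{Step 3: the target.}
Write $E^j=\bR\oplus(\cU_j^H)^\perp$, with distinguished vector $e$. Since $V\neq0$, the group $\Sigma_n$ acts freely on $\cJ(V^n,W\otimes E^j)$ away from the base point. A free $\Sigma_n$--orbit is fixed by $H$ precisely when one of its points is fixed by the graph of a homomorphism $H\to\Sigma_n$, and the orbit determines the conjugacy class of that homomorphism. This gives the standard decomposition (see \cite[Appendix B]{Sch})
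\[
\Psi^{(G/H,j)}PX=\bigvee_{[T]}Z_T^j/\Gamma,\qquad Z^j_T(W)=\cO(T)^H_+\sm\cJ(V^T,W\otimes E^j)^H\sm A_T .
\]
Only admissible $T$ contribute. Each $Z_T^j(W)$ has the homotopy type of a based $\Gamma$--CW complex which is free away from the base point. Hence $(Z^j_T)_{h\Gamma}\to Z_T^j/\Gamma$ is an equivalence.

Identify $V^r$ isometrically with $(V^T)^H$, by sending a vector $v$ in the $i$-th summand to the vector with entry $v/\sqrt{|T_i|}$ at each point of $T_i$. Let $N$ be the orthogonal complement of $(V^T)^H$. An equivariant isometry respects the fixed and non-fixed parts, so
\[
\cJ(V^T,W\otimes E^j)^H\cong\cJ(V^r,W)\sm\cL^H\big(N,W\otimes(\cU_j^H)^\perp\big)_+ ,
\]
where $\cL^H$ denotes the space of equivariant isometric embeddings. Define a map of spectra
\[
\pi_j\colon Z_T^j\lra Y_T,\qquad(\omega,(\psi,w\otimes e),a)\longmapsto((\psi^H,w),a).
\]
The space $\cO(T)^H$ is contractible, and for $W\neq0$ the spaces of embeddings have contractible homotopy colimit over $j$. So the $\pi_j$ induce an equivalence $\operatorname{hocolim}_jZ^j_T\simeq Y_T$.

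\smallskip
\textbf{Step 4: the map.}
The space of operations of $\cP$ from $((S_i,0))_i$ to $(G/H,j)$ lying over $(p_i)_i$ is the $\Gamma$--space
\[
D_j=\cO(T)^H\times\prod_i\cL_j(p_i).
\]
Its homotopy colimit over $j$ is contractible by \eqref{eq:contractible}. By the formula in Lemma \ref{lem:action}, these operations act on the generators through the $\Gamma$--map
\[
\mu_j\colon D_{j+}\sm Y_T\lra Z^j_T,\qquad
(\omega,\alpha,(\psi,w),a)\longmapsto\Big(\omega,\ \big((\psi\otimes E^j)\circ\textstyle\bigoplus_i(V\otimes\alpha_i^{eH}),\ w\otimes e\big),\ a\Big),
\]
followed by the quotient map to $Z^j_T/\Gamma$. The unit $\Psi PX\to q^*\Phi PX$ is a map of $\cK^\amalg$--algebras. Hence the summand for $T$ in \eqref{eq:kappa} is the composite
\[
(Y_T)_{h\Gamma}\xleftarrow{\ \simeq\ }\operatorname{hocolim}_j(D_{j+}\sm Y_T)_{h\Gamma}\xrightarrow{\ \mu\ }\operatorname{hocolim}_j(Z^j_T)_{h\Gamma}\xrightarrow{\ \simeq\ }\operatorname{hocolim}_jZ^j_T/\Gamma,
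\]
followed by the inclusion of this wedge summand in $\Phi^HPX$.

The normalisation in the definition of $\cK$ says that $\alpha_i^{eH}\colon\bR^{T_i}\to E^j$ sends $(1/\sqrt{|T_i|})_{t}$ to $(1,0)$. So $\pi_j\mu_j$ is the projection $D_{j+}\sm Y_T\to Y_T$. By Step 3, $\operatorname{hocolim}_j\mu_j$ is an equivalence, and therefore so is $\mu$. Thus \eqref{eq:kappa} is a wedge of equivalences.
\end{proof}

\section{Lifting isotropy separation}\label{sec:glue}

We now combine Theorem \ref{thm:lift} with Lemma \ref{lem:formalglue}. The remaining input is a condition on spectra, which we verify with idempotents. The idempotents are applied only to underlying spectra, so they need not respect norms.

\begin{definition}
Let $\Lambda\subseteq\bQ$ be a subring. A pair of families $\cF\subseteq\cF'$ is \textbf{$\Lambda$--separated} if for each $H\in\cF'\setminus\cF$ there is an idempotent $\varepsilon\in\pi_0^H\bS\otimes\Lambda$ with $d_H(\varepsilon)=1$, and with $d_K(\varepsilon)=0$ for every proper subgroup $K$ of $H$ which is not in $\cF$.
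\end{definition}

\begin{lemma}\label{lem:separated}
The pair $\cF\subseteq\cF'$ is $\Lambda$--separated in each of the following cases.
\begin{enumerate}
\item All proper subgroups of members of $\cF'\setminus\cF$ lie in $\cF$.
\item The members of $\cF'\setminus\cF$ are finite, with orders invertible in $\Lambda$.
\item $\Lambda=\bQ$, and all members of $\cF'\setminus\cF$ have the same rank.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) take $\varepsilon=1$. In (2) the degrees $d_K$ identify $\pi_0^H\bS\otimes\Lambda$ with a product of copies of $\Lambda$, one for each conjugacy class of subgroups of $H$.

For (3) we use tom Dieck's theorem \cite[Section V.2]{LMS}. It says that the degrees identify $\pi_0^H\bS\otimes\bQ$ with the ring of locally constant rational functions on a profinite space, whose points are the conjugacy classes of subgroups $K\leqslant H$ with $W_HK$ finite. So it suffices to show that subgroups of maximal rank have finite Weyl groups and fall into finitely many conjugacy classes.

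Such a subgroup is conjugate to a subgroup $K$ containing a fixed maximal torus $T_H$ of $H$. Conjugacy of maximal tori in $K$ gives $N_HK\subseteq K\cdot N_H(T_H)$ and $K=K_0\cdot N_K(T_H)$. Since $N_H(T_H)/T_H$ is finite, $W_HK$ is finite and there are finitely many possibilities for $N_K(T_H)$. There are also finitely many possibilities for the identity component $K_0$, since its Lie algebra is the sum of that of $T_H$ and some root spaces.
\end{proof}

\begin{lemma}\label{lem:counit}
Let $\cF\subseteq\cF'$ be $\Lambda$--separated. Suppose $k\colon\Orb^{\times,\cF'}\to\Sp_\Lambda$ vanishes on orbits with isotropy in $\cF$. Then the counit $\varphi_{\cF'}\xi_{\cF'}k\to k$ is an equivalence.
\end{lemma}
\begin{proof}
Write $k_K=k(G/K)$ and $Z=\xi_{\cF'}k$. Then $Z$ is $\Lambda$--local, and for every $G$--spectrum $Y$ we have
\begin{equation}\label{eq:represent}
[Y,Z]^G_*\cong\prod_{(K)\subseteq\cF'\setminus\cF}[\Phi^KY,k_K]_*,
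\end{equation}
where the maps on the right are taken in $\Fun(BW_GK,\Sp)$. For $H\in\cF$ and $Y=G/H_+$ the right side is zero. By (G2), $\Phi^HZ\simeq0\simeq k_H$ for all $H\in\cF$.

Now let $H\in\cF'\setminus\cF$, with idempotent $\varepsilon$. The $H$--spectrum $\varepsilon Z$ has trivial geometric fixed points at every proper subgroup $K$. This holds by the previous paragraph if $K\in\cF$, and by (G4) otherwise. Hence (G2)--(G4) give an isomorphism $\varepsilon\pi^H_*Z\to\Phi^H_*Z$. It remains to show that its composite with the counit $\Phi^H_*Z\to\pi_*k_H$ is an isomorphism.

We use the following observation. Let $N$ be an $H$--spectrum with $\Phi^{K'}N\simeq0$ for all $G$--conjugates $K'$ of $K$ contained in $H$. Then $\Phi^K(G_+\sm_HN)\simeq0$. To see this, take a based $G$--CW complex $C$ whose fixed points are equivalent to $S^0$ at conjugates of $K$ and are contractible elsewhere; a cofibre of a map of universal spaces will do. By (G1) and (G2) the $H$--spectrum $C\sm N$ is trivial. Hence so is $C\sm(G_+\sm_HN)$, and the observation follows from (G1).

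Split $G/H_+\sm\bS_\Lambda$ as $Y\vee Y'$, where $Y=G_+\sm_H\varepsilon\bS_\Lambda$. The observation shows that $\Phi^HY'\simeq0$, and that $\Phi^KY\simeq0$ for all $K\in\cF'\setminus\cF$ not conjugate to $H$. So \eqref{eq:represent} becomes
\[
\varepsilon\pi_*^HZ=[Y,Z]^G_*\cong[(W_GH)_+\sm\bS_\Lambda,k_H]_*=\pi_*k_H .
\]
This isomorphism applies $\Phi^H$ and then the counit, so it is the required composite.
\end{proof}

\begin{theorem}\label{thm:glue}
Let $G$ be a compact Lie group, let $\cO$ be an $N_\infty$--operad or $\Comm$, and let $\cF\subseteq\cF'$ be $\Lambda$--separated. The functor
\[
R'\longmapsto(c_\cF R',\ \Phi_{\cF'}R',\ \Phi_{\cF'}R'\to\Phi_{\cF'}c_\cF R')
\]
is an equivalence from $\Alg^{\cF'}_{\cO,\Lambda}$ to the $\infty$--category of triples $(R,B,\beta)$ in which
\[
R\in\Alg^\cF_{\cO,\Lambda},\qquad B\in\Fun(\Orb_\cO^{\cF'},\CAlg_\Lambda),\qquad\beta\colon B\to\Phi_{\cF'}R,
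\]
and $\beta$ is an equivalence at $G/H$ for all $H\in\cF$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:formalglue} to the square of Theorem \ref{thm:lift} for $\cF'$ and the reflection $c_\cF$. The functor $\Theta$ carries $\Alg^{\cF'}_{\cO,\Lambda}$ to triples of the stated kind, because $c_\cF$ preserves $\Lambda$--local objects and $R'\to c_\cF R'$ is an $\cF$--equivalence.

Conversely, take such a triple. The functor $\xi_{\cF'}$ preserves $\Lambda$--local objects. Its values are $\cF'$--complete, since $\varphi_{\cF'}$ inverts $\cF'$--equivalences. Also $R$ is $\cF'$--complete, being $\cF$--complete. So the pullback $\widetilde R$ lies in $\Alg^{\cF'}_{\cO,\Lambda}$, and the adjunction restricts to the two $\infty$--categories in the statement.

Lemma \ref{lem:counit} applies to the fibre of $U'\beta$. By Lemma \ref{lem:formalglue}, $\Phi_{\cF'}\widetilde R\to B$ is an equivalence over $\Phi_{\cF'}R$. The condition on $\beta$ then shows that $\widetilde R\to R$ is an $\cF$--equivalence, so $c_\cF\widetilde R\to R$ is an equivalence. Thus the counit is an equivalence. By (G2), $\Theta$ is conservative on $\cF'$--complete algebras, so the unit is an equivalence by a triangle identity.
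\end{proof}

When $G$ is infinite we also need to pass to unions of families.

\begin{lemma}\label{lem:limit}
If $\cF$ is the union of a well-ordered increasing chain of families $\cF_a$, then completion gives an equivalence $\Alg^\cF_\cO\simeq\lim_a\Alg_\cO^{\cF_a}$.
\end{lemma}
\begin{proof}
The limit consists of towers $(R_a)$ of algebras such that $R_a$ is $\cF_a$--complete and $R_b\to R_a$ is an $\cF_a$--equivalence for $b\geq a$. The comparison functor is conservative, and its right adjoint takes the limit of a tower. Restriction to a subgroup preserves limits, so $\lim_bR_b\to R_a$ is an $\cF_a$--equivalence. Hence the counit is an equivalence, and so is the unit.
\end{proof}

Suppose that $H\notin\cF$ and that all proper subgroups of $H$ lie in $\cF$. For $R\in\Alg_\cO^\cF$, put $M_HR=\Phi^HR$. Let $L_HR$ be the value at $G/H$ of the left Kan extension of $\Phi_\cF R$ to $\Orb_\cO$. It is the colimit in $\CAlg$ of the rings $\Phi^KR$ over the finite category of admissible $H$--orbits $H/K$ with $K\neq H$. The counit of the Kan extension is a map $L_HR\to M_HR$ in $\CAlg^{BW_GH}=\Fun(BW_GH,\CAlg)$.

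\begin{theorem}\label{thm:integral}
Let $G$ be a compact Lie group and let $\cO$ be an $N_\infty$--operad or $\Comm$. Suppose that all proper subgroups of members of $\cF'\setminus\cF$ lie in $\cF$. Then there is a pullback square of $\infty$--categories
\[
\xymatrix@C=7pc{
\Alg_\cO^{\cF'}\ar[r]^-{(L_Hc_\cF\to\Phi^H\to M_Hc_\cF)}\ar[d]_{c_\cF}&\prod_{(H)}\Fun(\Delta^2,\CAlg^{BW_GH})\ar[d]^{\text{compose}}\\
\Alg_\cO^{\cF}\ar[r]^-{(L_H\to M_H)}&\prod_{(H)}\Fun(\Delta^1,\CAlg^{BW_GH})
}
\]
where $(H)$ runs through the conjugacy classes in $\cF'\setminus\cF$. The $\infty$--category $\Alg_\cO$ is obtained from a point by a well-ordered sequence of such pullbacks, taking limits at limit ordinals. The sequence is finite if $G$ is finite.
\end{theorem}
\begin{proof}
Theorem \ref{thm:glue} applies with $\Lambda=\bZ$, by Lemma \ref{lem:separated}(1). Use Lemma \ref{lem:latching} with $I=\Orb_\cO^{\cF'}$ and $I_0=\Orb_\cO^\cF$, so that $I_1\simeq\coprod_{(H)}BW_GH$. It identifies maps $B\to\Phi_{\cF'}R$ which are equivalences on $I_0$ with families of factorisations $L_HR\to B(G/H)\to M_HR$, naturally in $R$. This gives the square.

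Order the pairs $(\dim H,|\pi_0H|)$ lexicographically. This is a well-ordering, and a proper subgroup has a strictly smaller pair. The initial segments define a chain of families from the empty family to the family of all subgroups. The square applies at successor stages, and Lemma \ref{lem:limit} applies at limit stages.
\end{proof}

Rationally the process can be made finite for every $G$. Let $\cF_r$ be the family of subgroups of rank at most $r$. Let $\Orb_\cO^{(r)}\subseteq\Orb_\cO$ be the full subcategory of orbits whose isotropy has rank exactly $r$, and put
\[
\cD_r=\Fun(\Orb^{(r)}_\cO,\CAlg_\bQ).
\]
Write $\Phi^{(r)}R\in\cD_r$ for the restriction of $\Phi R$.

\begin{theorem}\label{thm:rational}
Let $G$ be a compact Lie group and let $\cO$ be an $N_\infty$--operad or $\Comm$. Then $\Phi^{(0)}\colon\Alg^{\cF_0}_{\cO,\bQ}\to\cD_0$ is an equivalence, and for $r\geq1$ there are pullback squares
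\[
\xymatrix@C=4pc{
\Alg_{\cO,\bQ}^{\cF_r}\ar[r]\ar[d]_{c_{\cF_{r-1}}}&\Fun(\Delta^1,\cD_r)\ar[d]^{\text{target}}\\
\Alg_{\cO,\bQ}^{\cF_{r-1}}\ar[r]^-{\Phi^{(r)}}&\cD_r .
}
\]
For $r=\operatorname{rank}G$ the upper left corner is the $\infty$--category of all rational $\cO$--algebras.
\end{theorem}
\begin{proof}
Put $\cF_{-1}=\emptyset$. Theorem \ref{thm:glue} applies to $\cF_{r-1}\subseteq\cF_r$ by Lemma \ref{lem:separated}(3). Passing to a subgroup of finite index preserves rank, so $\Orb_\cO^{\cF_r}$ is the disjoint union of $\Orb_\cO^{\cF_{r-1}}$ and $\Orb_\cO^{(r)}$. The pair $(B,\beta)$ therefore amounts to a map in $\cD_r$ with target $\Phi^{(r)}R$.
\end{proof}

\begin{remark}
For finite $G$, Theorem \ref{thm:glue} and Lemma \ref{lem:separated}(2) give $\Alg_{\cO,\Lambda}\simeq\Fun(\Orb_\cO,\CAlg_\Lambda)$ whenever $|G|$ is invertible in $\Lambda$. This is the operadic form of the results of \cite{Wim,BDL,Tig}. For $\cO=E_\infty^1$ we have $\Orb_\cO\simeq\coprod_{(H)}BW_GH$, and taking $\Lambda=\bQ$ recovers the main theorem of \cite{BGK1} on underlying $\infty$--categories.
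\end{remark}

\section{An algebraic model for the circle group}\label{sec:circle}

Let $G=\bT$, and let $\cF$ be the family of finite subgroups $C_n$. Let $\mathsf{N}_\cO$ be the poset of positive integers in which $m\preceq n$ if $m$ divides $n$ and $C_n/C_m$ is admissible. It is discrete for $E_\infty^1$, and it is the divisibility poset for $\Comm$.

The rational cochain algebra of $B\bT$ is the free commutative dga $\bQ[c]$ with $c$ in homological degree $-2$. Let $\CAlg^\wedge_{\bQ[c]}$ be the $\infty$--category of commutative dgas $A$ over $\bQ[c]$ which are derived complete, meaning that $A\simeq\lim_mA/c^m$ with derived quotients. For a sequence $A=(A_n)$ of these, put
\[
t(A)=\colim_N\Big(\prod_{n\leq N}A_n[c^{-1}]\times\prod_{n>N}A_n\Big).
\]
This is the localisation of $\prod_nA_n$ at the Euler classes, as in Greenlees' additive model \cite{Gre99}.

\begin{theorem}\label{thm:circle}
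Let $\cO$ be an $N_\infty$--operad for $\bT$, or $\Comm$. Then $\Alg_{\cO,\bQ}$ is equivalent to the $\infty$--category of triples
\[
A\in\Fun(\mathsf{N}_\cO,\CAlg^\wedge_{\bQ[c]}),\qquad B\in\CAlg_\bQ,\qquad B\lra t(A).
\]
An algebra $R$ corresponds to $A_n=(\Phi^{C_n}R)^{h\bT}$ and $B=\Phi^\bT R$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:rational}, a rational algebra is an object $R$ of $\Alg^\cF_{\cO,\bQ}\simeq\cD_0$ together with a map $B\to\Phi^\bT R$ in $\CAlg_\bQ$. We identify $\cD_0$, and then the functor $\Phi^\bT$ on it.

\smallskip
\textbf{Step 1.}
Translation defines a functor $\mathsf{N}_\cO\times B\bT\to\Orb_\cO^\cF$ with $n\mapsto\bT/C_n$. It is bijective on objects. On non-empty mapping spaces it is the rational equivalence $\bT\to\bT/C_n$. So restriction of $\Sp_\bQ$--valued functors along it is conservative and preserves colimits, and the unit of the Kan extension adjunction is an equivalence on free diagrams. Restriction is therefore a symmetric monoidal equivalence, and $\cD_0\simeq\Fun(\mathsf{N}_\cO,\CAlg_\bQ^{B\bT})$.

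Next we recall the model for rational Borel $\bT$--spectra; see also \cite{PW}. The functor $(-)^{h\bT}$ from $\Sp_\bQ^{B\bT}$ to $\bQ[c]$--modules has the symmetric monoidal left adjoint $\bQ\otimes_{\bQ[c]}-$. The cofibre sequence $\bT_+\to S^0\to S^{\mathbb{C}}$ and the Thom isomorphism show that the counit $X^{h\bT}/c\to X$ is an equivalence. So $(-)^{h\bT}$ is fully faithful. Its image consists of the modules which are local for equivalences modulo $c$, that is, the derived complete ones. Passing to commutative algebras gives $\cD_0\simeq\Fun(\mathsf{N}_\cO,\CAlg^\wedge_{\bQ[c]})$.

\smallskip
\textbf{Step 2.}
Let $X$ be a rational $\cF$--complete spectrum. Lemma \ref{lem:counit} for $\emptyset\subseteq\cF$, together with (G2), shows that the unit $X\to\xi_\cF\varphi_\cF X$ is an equivalence. Rationally, homotopy fixed points for $\bT/C_n$ and for $\bT$ agree. Hence
\begin{equation}\label{eq:circle}
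\pi^\bT_*X\cong\prod_n\pi_*(\Phi^{C_n}X)^{h\bT}.
\end{equation}
For $R\in\Alg^\cF_{\cO,\bQ}$, Lemma \ref{lem:categorical} now provides natural maps of $E_\infty$--rings
\[
\prod_nA_n\xleftarrow{\ \simeq\ }R^\bT\lra\Phi^\bT R .
\]

\smallskip
\textbf{Step 3.}
By (G1) and (G3) we have $\Phi^\bT_*R=\colim_V\pi_*^\bT(S^V\sm R)$, where $V$ runs through an exhausting sequence of complex representations with $V^\bT=0$. Put $v(n)=\dim_{\mathbb{C}}V^{C_n}$. The spectrum $S^V\sm R$ is $\cF$--complete, since $S^V$ is dualisable. By \eqref{eq:circle} and the Thom isomorphism,
\[
\pi_*^\bT(S^V\sm R)\cong\prod_n\Sigma^{2v(n)}\pi_*A_n
\]
as modules over $\pi_*^\bT R$. The map induced by $V\subseteq V'$ is multiplication by Euler classes, and on the $n$-th factor this class is a non-zero rational multiple of $c^{v'(n)-v(n)}$. The functions $v$ have finite support, and they are cofinal among all finitely supported functions. Thus $\pi_*^\bT R\to\Phi^\bT_*R$ is isomorphic, as a map of modules, to the localisation $\pi_*\prod_nA_n\to\pi_*t(A)$.

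Let $\iota_n$ be the $n$-th idempotent of $\prod_nA_n$. The algebra $t(A)$ is initial among $\prod_nA_n$--algebras $C$ such that $c$ acts invertibly on $\iota_n\pi_*C$ for all $n$. We have just seen that $\Phi^\bT R$ is such an algebra. So there is a natural map of $E_\infty$--rings $t(A)\to\Phi^\bT R$, and it is an isomorphism on homotopy groups.
\end{proof}

\section{Obstructions to adding norms}\label{sec:obstructions}

Let $f\colon\cO\to\cO'$ be a map between operads of the kind we consider, such as $E_\infty^1\to\Comm$. The functors $\Phi$ and $c_\cF$ commute with the forgetful functor $f^*$. Our models therefore describe what is needed to refine an $\cO$--algebra to an $\cO'$--algebra.

\begin{corollary}\label{cor:obstruction}
Let $\cF\subseteq\cF'$ be as in Theorem \ref{thm:integral}. Take $R\in\Alg_\cO^{\cF'}$ and $R'\in\Alg_{\cO'}^\cF$, with an equivalence $f^*R'\simeq c_\cF R$. The space of refinements of $R$ to an $\cO'$--algebra extending $R'$ is the product, over the conjugacy classes $(H)$ in $\cF'\setminus\cF$, of the spaces of lifts
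\[
\xymatrix{
L_H^{\cO}c_\cF R\ar[r]\ar[d]&\Phi^HR\ar[d]\\
L_H^{\cO'}R'\ar[r]\ar@{-->}[ur]&M_Hc_\cF R
}
\]
in $\CAlg^{BW_GH}$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:integral}, the fibres of $c_\cF$ over $R'$ and $f^*R'$ consist of factorisations of the maps $L_H^{\cO'}\to M_H$ and $L_H^\cO\to M_H$ respectively. The functor $f^*$ precomposes with $L_H^\cO\to L_H^{\cO'}$. Its fibre over $R$ is the stated space.
\end{proof}

\begin{example}
If $\Phi^KR\simeq0$ and $H/K$ is $\cO'$--admissible with $K\neq H$, then $L^{\cO'}_HR'$ is the zero ring. A lift then exists only if $\Phi^HR\simeq0$. For $K=1$ this is the obstruction discussed in \cite[Section 7]{BGK1}.

For $G=C_p$, Theorem \ref{thm:integral} says that a strictly commutative ring is an $E_\infty$--ring $A$ with $C_p$--action, together with a factorisation of a natural map $A_{hC_p}\to A^{tC_p}$. The orbits are formed in $\CAlg$. This has the same form as Yang's description of normed $C_p$--rings \cite{Yang}.
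\end{example}

For the circle the problem has a simple rational answer.

\begin{corollary}\label{cor:elliptic}
Let $R$ be a rational $E_\infty^1$--algebra in $\bT$--spectra, and put $A_n=(\Phi^{C_n}R)^{h\bT}$.
\begin{enumerate}
\item The space of refinements of $R$ to a strictly commutative ring is the space of extensions of $(A_n)$ to a diagram in $\CAlg^\wedge_{\bQ[c]}$ on the divisibility poset.
\item Suppose there are ring isomorphisms $\Phi^{C_n}_*R\cong k_n[u^{\pm1}]$, where $|u|=2$ and $k_n$ is a finite product of fields. If $n\mapsto k_n$ extends to a functor from the divisibility poset to rings, then $R$ is equivalent, as an $E^1_\infty$--algebra, to a commutative orthogonal ring $\bT$--spectrum.
\end{enumerate}
\end{corollary}
\begin{proof}
In the model of Theorem \ref{thm:circle}, the forgetful functor restricts $A$ to the discrete poset and leaves $B\to t(A)$ unchanged. This proves (1). For (2), it is enough to show that $A_n$ is equivalent over $\bQ[c]$ to the derived completion of $k_n[u^{\pm1}][c]$ with zero differential, since that completion is functorial in $k_n$.

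We have $A_n/c\simeq\Phi^{C_n}R$, whose homotopy is even. So each $A_n/c^m$ has even homotopy, and $\pi_*A_n$ is the limit of the rings $\pi_*(A_n/c^m)$ along surjections with nilpotent kernels. After lifting idempotents we may assume that $k_n$ is a field. It is formally smooth over $\bQ$, so $\pi_0A_n\to k_n$ has a ring section.

Choose a transcendence basis $\{x_i\}$ of $k_n$ over $\bQ$. The commutative dga $\bQ[x_i]$ is free, so the section is realised on it by a map $\bQ[x_i]\to A_n$. The field $k_n$ is a filtered colimit of \'etale $\bQ[x_i]$--algebras. The space of maps out of an \'etale algebra is discrete and is computed on $\pi_0$ \cite[Section 7.5.4]{HA}. Hence the section is realised by a map $k_n\to A_n$. Finally, lift $u$ to $\pi_2A_n$; any lift is a unit. We obtain a map of $\bQ[c]$--algebras $k_n[u^{\pm1}][c]\to A_n$. It is an equivalence modulo $c$, and so it is an equivalence after completion.
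\end{proof}

\begin{example}\label{ex:elliptic}
Let $C$ be an elliptic curve over a field of characteristic zero, with coordinate data as in \cite{Gre05}. The associated rational $\bT$--spectrum $EC$ is an $E_\infty^1$--algebra by \cite{BGK2}. We use one property of the construction in those papers. Reducing the $n$-th component of the algebraic model of $EC$ modulo the Euler class gives
\[
\Phi^{C_n}_*EC\cong k_n[u^{\pm1}],
\]
where $k_n$ is the ring of functions on the finite \'etale scheme $C\langle n\rangle$ of points of exact order $n$.

Each $k_n$ is a finite product of fields. If $m$ divides $n$, then multiplication by $n/m$ maps $C\langle n\rangle$ to $C\langle m\rangle$, and these maps make $n\mapsto k_n$ a functor. By Corollary \ref{cor:elliptic}, $EC$ is represented by a commutative orthogonal ring $\bT$--spectrum. This answers the question in the introduction of \cite{BGK2} for such curves. We do not claim that the refinement is unique.
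\end{example}

\appendix
\section{Homotopy colimits of operad algebras}

We prove the properties of $\Alg_\cO$ used above. They are of a standard kind, but the usual references assume that $G$ is finite. For the analogous statement about $G$--spaces, see Marc \cite{Marc}. We use the positive stable model structure of \cite[Section III.5]{MM}, and $P$ and $U$ also denote the point-set free and forgetful functors.

\begin{lemma}\label{lem:model}
The positive stable model structure lifts along $U$ to a topological model structure on $\cO$--algebras. Its cofibrations are $h$--cofibrations of underlying spectra.
\end{lemma}
\begin{proof}
Let $i$ be a generating cofibration. A pushout of $Pi$ is, on underlying spectra, a sequential composite of pushouts of maps $Z\sm_{\Sigma_n}i^{\square n}$; see \cite[Proposition 5.10]{HH}. The iterated pushout product $i^{\square n}$ is a $G\times\Sigma_n$--equivariant $h$--cofibration. So relative cell algebras are $h$--cofibrations, and the small object argument applies. By Quillen's path object argument \cite[2.5--2.6]{BeM}, it remains to supply path objects for fibrant algebras and a fibrant replacement functor. Cotensoring with $[0,1]$ gives the path objects.

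For the replacement we adapt a construction of Kro \cite{Kro}. Put
\[
Q_jX(V)=\Omega^{V\otimes\cU_j}X\big(V\oplus(V\otimes\cU_j)\big).
\]
These are lax symmetric monoidal functors on orthogonal $G$--spectra, linked by monoidal transformations $\mathrm{id}=Q_0\to Q_1\to\cdots$. Their reduced mapping telescope $Q$ is lax symmetric monoidal, with product $[a,x]\cdot[b,y]=[\max(a,b),xy]$, and $\mathrm{id}\to Q$ is monoidal. Hence $R\to QR$ is a map of $\cO$--algebras.

If $V^G\neq0$, then $V\otimes\cU$ is a complete universe. So for $k\geq0$, the group $\pi_k^H(QX(V))$ is the $k$-th stable $H$--homotopy group of $X(V\oplus-)$, computed in that universe. On homotopy groups, the maps $QX(V)\to\Omega^WQX(V\oplus W)$ and $X\to QX$ are induced by the inclusions of complete universes
\[
V\otimes\cU\subseteq W\oplus\big((V\oplus W)\otimes\cU\big)\qquad\text{and}\qquad\cU\subseteq\cU\oplus(\cU\otimes\cU)
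\]
respectively. They are therefore isomorphisms. So $QX$ is a positive $\Omega$--$G$--spectrum and $X\to QX$ is a stable equivalence. The model structure is topological because cotensors are formed in spectra.
\end{proof}

\begin{theorem}\label{thm:foundations}
The $\infty$--category $\Alg_\cO$ is presentable. The functor $U\colon\Alg_\cO\to\Sp_G$ is conservative and preserves sifted colimits. It has a left adjoint, given on positive cofibrant spectra by $X\mapsto\bigvee_n\cO(n)_+\sm_{\Sigma_n}X^{\sm n}$.
\end{theorem}
\begin{proof}
Conservativity holds by definition. Lemma \ref{lem:model} gives cocompleteness and the left adjoint. It also shows that a diagram indexed by an ordinary category can be represented by a strict diagram \cite[Section 7.9]{Cis}.

A cofibrant well-ordered chain of algebras is a chain of $h$--cofibrations of spectra, so homotopy groups commute with its colimit. Hence $U$ preserves filtered colimits. The objects $P(\Sigma^kG/H_+)$ are then compact and jointly detect equivalences, so $\Alg_\cO$ is presentable. It remains to show that $U$ preserves the colimit of a simplicial algebra $R_\bullet$.

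\smallskip
\textbf{Step 1.} Suppose that each $R_k$ is $PX_k$ for a cofibrant spectrum $X_k$. Form the bisimplicial algebra
\[
B_{p,q}=\coprod_{[q]\to[k_p]\to\dots\to[k_0]}R_{k_0}.
\]
For each $q$ the augmentation $B_{\bullet,q}\to R_q$ has an extra degeneracy. So replacing $R_\bullet$ by the diagonal $R'_\bullet$ of $B$ changes neither the colimit in $\Alg_\cO$ nor the colimit of the underlying diagram in $\Sp_G$.

We have $R'_n=P(\bigvee_{x\in I_n}X_{k_0(x)})$ for a simplicial set $I$, and the degeneracies are induced by inclusions of wedge summands. The latching map is $P$ applied to the inclusion of the summands indexed by degenerate simplices. Thus $R'_\bullet$ is Reedy cofibrant, and its realisation computes its colimit in $\Alg_\cO$.

The spectrum $UR'_n$ is a wedge indexed by the finite multisets in $I_n$. These multisets form a simplicial set, and degeneracies map summands isomorphically to summands. By the Eilenberg--Zilber lemma the latching maps of $UR'_\bullet$ are inclusions of wedge summands, and so are $h$--cofibrations. Hence the realisation of $UR'_\bullet$ computes its colimit in $\Sp_G$. Finally $U|R'_\bullet|\cong|UR'_\bullet|$, because the free algebra monad commutes with realisation; see \cite[VII.3]{EKMM}. This proves the claim in this case.

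\smallskip
\textbf{Step 2.} For general $R_\bullet$ we use the resolution of Blumberg and Riehl \cite{BR}. Garner's small object argument \cite{Gar} provides a cofibrant replacement comonad $C$ on orthogonal $G$--spectra, and $\bot=PCU$ is then a comonad on algebras. The augmented simplicial algebra $\bot^{\bullet+1}R_q\to R_q$ acquires an extra degeneracy after applying $CU$, so it is a colimit diagram in $\Sp_G$. By Step 1 and conservativity it is also a colimit diagram in $\Alg_\cO$. We may therefore replace $R_\bullet$ by the diagonal of $\bot^{\bullet+1}R_\bullet$ without changing either colimit, and Step 1 applies to that diagonal.
\end{proof}

\begin{thebibliography}{EKMM}

\bibitem[AMR]{AMR} D. Ayala, A. Mazel-Gee and N. Rozenblyum, \emph{Stratified noncommutative geometry}, arXiv:1910.14602.

\bibitem[BDL]{BDL} W. Balderrama, J. M. Davies and S. Linskens, \emph{An algebraic model for rational ultracommutative rings}, arXiv:2605.06515.

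\bibitem[BGK1]{BGK1} D. Barnes, J. P. C. Greenlees and M. K\k{e}dziorek, \emph{An algebraic model for rational na\"ive-commutative equivariant ring spectra}, arXiv preprint, August 2017.

\bibitem[BGK2]{BGK2} D. Barnes, J. P. C. Greenlees and M. K\k{e}dziorek, \emph{An algebraic model for rational na\"ive-commutative ring $SO(2)$--spectra and equivariant elliptic cohomology}, arXiv:1810.03632.

\bibitem[BeM]{BeM} C. Berger and I. Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. 78 (2003).

\bibitem[BH]{BH} A. J. Blumberg and M. A. Hill, \emph{Operadic multiplications in equivariant spectra, norms, and transfers}, Adv. Math. 285 (2015).

\bibitem[BM1]{BM1} A. J. Blumberg and M. A. Mandell, \emph{The homotopy theory of cyclotomic spectra, 10 years later}, arXiv:2412.15928.

\bibitem[BM2]{BM2} A. J. Blumberg and M. A. Mandell, \emph{A multiplicative version of the tom Dieck splitting}, arXiv:2505.02721.

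\bibitem[BR]{BR} A. J. Blumberg and E. Riehl, \emph{Homotopical resolutions associated to deformable adjunctions}, Algebr. Geom. Topol. 14 (2014).

\bibitem[Bre]{Bre} G. E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem[Cis]{Cis} D.-C. Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[EKMM]{EKMM} A. D. Elmendorf, I. Kriz, M. A. Mandell and J. P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Amer. Math. Soc., 1997.

\bibitem[Gar]{Gar} R. Garner, \emph{Understanding the small object argument}, Appl. Categ. Structures 17 (2009).

\bibitem[Gla]{Gla} S. Glasman, \emph{Stratified categories, geometric fixed points and a generalized Arone--Ching theorem}, arXiv:1507.01976.

\bibitem[Gre99]{Gre99} J. P. C. Greenlees, \emph{Rational $S^1$--equivariant stable homotopy theory}, Mem. Amer. Math. Soc. 138 (1999).

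\bibitem[Gre05]{Gre05} J. P. C. Greenlees, \emph{Rational $S^1$--equivariant elliptic cohomology}, Topology 44 (2005).

\bibitem[HH]{HH} J. E. Harper and K. Hess, \emph{Homotopy completion and topological Quillen homology of structured ring spectra}, Geom. Topol. 17 (2013).

\bibitem[Kro]{Kro} T. A. Kro, \emph{Model structure on operads in orthogonal spectra}, Homology Homotopy Appl. 9 (2007).

\bibitem[LMS]{LMS} L. G. Lewis, J. P. May and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[HTT]{HTT} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[HA]{HA} J. Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[MM]{MM} M. A. Mandell and J. P. May, \emph{Equivariant orthogonal spectra and $S$--modules}, Mem. Amer. Math. Soc. 159 (2002).

\bibitem[Mar]{Marc} G. Marc, \emph{On sifted homotopy colimits of algebras over an $N_\infty$--operad}, arXiv:2604.00734.

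\bibitem[Pan]{Pan} K. Pan, \emph{Constant spectral Mackey functors and the equivariant Steenrod algebra}, arXiv:2610.05654.

\bibitem[PW]{PW} L. Pol and J. Williamson, \emph{The left localization principle, completions, and cofree $G$--spectra}, J. Pure Appl. Algebra 224 (2020).

\bibitem[RS]{RS} B. Richter and B. Shipley, \emph{An algebraic model for commutative $H\bZ$--algebras}, Algebr. Geom. Topol. 17 (2017).

\bibitem[Sch]{Sch} S. Schwede, \emph{Global homotopy theory}, Cambridge University Press, 2018.

\bibitem[Tig]{Tig} G. Tigilauri, preprint on normed algebras in rational $G$--spectra (2026), as cited in \cite{BDL}.

\bibitem[Wim]{Wim} C. Wimmer, \emph{A model for genuine equivariant commutative ring spectra away from the group order}, arXiv:1905.12420.

\bibitem[Yan]{Yang} L. Yang, \emph{On normed $\mathbb{E}_\infty$--rings in genuine equivariant $C_p$--spectra}, arXiv:2308.16107.

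\end{thebibliography}

\end{document}
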